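\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cI}{{\cal I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\const}{\mathrm{const}}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Yang--Mills fields in cosmology: isotropic inflation for every semisimple gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Yang--Mills lagrangian that is non-linear in $F\tilde F$ is known to drive inflation once the field is put in the isotropic $SU(2)$ configuration. We prove that this configuration need not be assumed. We allow any compact semisimple gauge group, a general convex function of $F\tilde F$ and a general Bianchi I metric. In the slow-roll limit almost every homogeneous solution tends to de Sitter space with the field locked into an $su(2)$ subalgebra, provided that $F\tilde F/H^4$ exceeds an explicit bound. Below the bound, the only other generic outcome is a state with a gradient instability. Anisotropic stationary solutions do exist, already for $SU(3)$. At a small finite slow-roll parameter we prove exponential isotropization and obtain the number of e-folds. The method also applies to a dynamical axion. It shows, for all these groups, that the list of attractors found numerically in $SU(3)$- and $SU(4)$-natural inflation is complete.
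\end{abstract}

\maketitle

\section{Introduction}

One task of inflation is to explain why the universe is isotropic. For homogeneous models with a cosmological constant the explanation is Wald's theorem~\cite{Wald}, and a scalar inflaton singles out no direction. Gauge fields are a more familiar ingredient of particle physics, but they do carry directions, and a field that survives the expansion may keep them.

For $SU(2)$ there is a configuration in which every rotation is compensated by a gauge transformation~\cite{GV}. Davydov~\cite{Davydov} inserted it into a lagrangian with an arbitrary non-linear dependence on $\cG\propto F\tilde F$. Neglecting the ordinary Yang--Mills term, he found a de Sitter solution with field amplitude proportional to $(\cG/H)^{1/3}$. He left aside both the dynamical isotropization and the slow roll for a general lagrangian. The quadratic case is gauge-flation~\cite{MS,GD}, which is a limit of chromo-natural inflation~\cite{AW,equiv}. In these $SU(2)$ models, analytic and numerical studies find the isotropic solution to be an attractor~\cite{MSS,Domcke,Wolfson}.

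Less is known for larger groups. Assuming that the electric and magnetic fields are parallel, Fujita, Mukaida, Murai and Nakatsuka~\cite{FMMN} obtained solutions for each embedding of $su(2)$ (see also~\cite{FMN}). Their numerical runs for $SU(3)$ and $SU(4)$, in de Sitter space at fixed axion velocity, showed no other non-zero attractors. Murata, Fujita and Kobayashi~\cite{MFK} included the Einstein and axion equations and found isotropization numerically for axisymmetric $SU(3)$ fields. The closest rigorous result comes from matrix models. Phan~\cite{Phan} proved that all local minima of the polarized IKKT action are $su(2)$ representations, and this action is the potential of~\cite{FMMN} at one value of the axion velocity. However, when the gauge field itself drives inflation, its Chern--Simons density is constrained. Phan's negative mode violates the constraint, and we shall see that the same classification then fails in general.

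Here we treat the constrained problem for every compact semisimple group, with no symmetry beyond homogeneity. In the slow-roll limit almost all solutions tend to an $su(2)$ embedding as soon as
\be\label{cstar}
\frac{\cG}{3H^4}>c_*\equiv I_{\max}\,\max\left\{1,\ \sqrt{I_{\max}/(2I_{\min})}\right\}.
\ee
Here $H$ is the asymptotic Hubble rate, and $I_{\min}$, $I_{\max}$ are the smallest and largest Dynkin indices of the embeddings. For $SU(n)$ they are $1$ and $n(n^2-1)/6$.

In Section II we reduce the Einstein--Yang--Mills equations to a damped motion on a surface and prove that it converges. In Section III we determine which stationary points can be stable, which is the central step. In Section IV we deduce the isotropization of generic data and the slow-roll solution. Section V extends the results to the axion models.

\section{Cosmology and the constrained motion}

Let $\fg$ be a compact semisimple Lie algebra with a positive invariant inner product $\la\cdot,\cdot\ra$. For $su(n)$ we take $\la x,y\ra=-2\,\tr xy$. The inner product of two triples $X=(X_1,X_2,X_3)$ of elements of $\fg$ includes the sum over the spatial index. We consider the action $\int(R/2+L)\sqrt{-g}\,d^4x$ with
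\be\label{L}
L=u(\cG)+\frac{\eps}{2}\cF,\qquad \cF=|E|^2-|B|^2,\qquad \cG=\la E,B\ra .
\ee
If time is measured in units of a typical inverse Hubble rate $1/H_*$, then $\eps=(H_*/gM_{Pl})^2$, where $g$ is the gauge coupling. The function $u$ is smooth on an open interval $J$ of positive values of $\cG$, where we assume
\be
u''>0,\qquad V\equiv\cG u'-u>0 .
\ee
Negative $\cG$ is covered by a reflection. The regime of~\cite{Davydov} is $\eps\ll1$. If the term $\eps\cF$ is simply dropped, the only evolution equation for the gauge field is $\dot\cG=0$, which says nothing about anisotropy. We therefore take the limit in the equations of motion.

Write the Bianchi I metric as $ds^2=-dt^2+e^ie^i$ with a parallel frame, $\dot e^i=K_{ij}e^j$. Here $K=H+\sigma$ is symmetric, $\tr\sigma=0$ and $H=\dot a/a$. Take the potential $A=Q_i(t)e^i$ with arbitrary $Q_i\in\fg$, and define
\be
(X*Z)_i=\varepsilon_{ijk}[X_j,Z_k],\qquad DX=Q*X,\qquad C(Q)=\la[Q_1,Q_2],Q_3\ra .
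\ee
The form $\la X*Z,X'\ra$ is totally symmetric, so $D$ is a symmetric operator. One has $E=\dot Q+KQ$, and
\be\label{ids}
B=\tfrac12DQ=\nabla C,\qquad \nabla\tfrac12|B|^2=DB,\qquad \la Q_i,B_j\ra=C\delta_{ij},\qquad [Q_i,B_i]=0 .
\ee
The last relation is the Jacobi identity. The Chern--Simons density $C$ then obeys
\be\label{Cdot}
\dot C+3HC=\cG .
\ee
Thus $a^3\cG$ is a total derivative, and the gauge field equations are
\be\label{YM}
\dot Q=E-KQ,\qquad \dot E=-(2H-\sigma)E-DB+\xi B,\qquad \eps\xi=-u''\dot\cG ,
\ee
together with the Gauss law $[Q_i,E_i]=0$, which they preserve. The Gauss law makes the Poynting vector $\varepsilon_{ijk}\la E_j,B_k\ra=\la Q_i,[Q_j,E_j]\ra$ vanish. The remaining Einstein equations are
\be\label{Ein}
3H^2=V+\tfrac12\tr\sigma^2+\tfrac{\eps}{2}\left(|E|^2+|B|^2\right),\qquad
\dot\sigma_{ij}+3H\sigma_{ij}=-\eps\left(\la E_i,E_j\ra+\la B_i,B_j\ra\right)^{TF},
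\ee
where $TF$ denotes the trace-free part and we take $H>0$. Computing $\dot\cG$ with the Bianchi identity $\dot B=DE-(2H-\sigma)B$, one can solve for $\xi$:
\be\label{xi}
\xi=\frac{\la B,DB\ra-\la E,DE\ra+2\la E,(2H-\sigma)B\ra}{|B|^2+\eps/u''} .
\ee
This gives an autonomous system for $(Q,E,\sigma)$ which is smooth at $\eps=0$ wherever $B\ne0$. We call its value at $\eps=0$ the slow-roll limit.

By \emph{data} we mean a point $(Q,E,\sigma)$ which satisfies the Gauss law, $\cG\in J$ and $C>0$. The last condition only discards an initial stage. Indeed, at $\eps=0$ the quantity $a^3C$ grows without bound along any solution that exists for all time.

Now put $\eps=0$. Then $\cG$ and $V$ are constant, and so is
\be
c=\frac{\cG}{3H_0^4},\qquad H_0=\sqrt{V/3}.
\ee
Rescale $t$ and $Q$ so that $H_0=1$. Equations (\ref{Cdot}) and (\ref{Ein}) now form a closed system for $C$ and $\sigma$. They show that $C$ stays positive and that $K-1$, $C-c$, $\dot C$ and $\ddot C$ are $O(e^{-3t})$. They also give $\dot K+3HK=3$, so (\ref{YM}) becomes
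\be\label{second}
\ddot Q+3H\dot Q+(3-K^2)Q+DB=\xi B .
\ee
Since $B=\nabla C$, the right-hand side is the reaction force of a constraint that prescribes $C(t)$.

Set $Q=\lambda X$ with $\lambda=(C/c)^{1/3}$. Then $X$ moves on the fixed surface $C(X)=c$, which is smooth by (\ref{ids}). The tangential part of (\ref{second}) is
\be
\nabla_t\dot X+3\dot X+\grad\left(|X|^2+\tfrac12\lambda^2|B(X)|^2\right)=O(e^{-3t})\left(|X|+|\dot X|\right),
\ee
where $\nabla_t$ and $\grad$ are taken along the surface. The energy $\Phi=\frac12|\dot X|^2+|X|^2+\frac12\lambda^2|B(X)|^2$ obeys $\dot\Phi\le\const\cdot e^{-3t}\Phi$. So the solution exists for all $t\ge0$, the vectors $X$ and $\dot X$ are bounded, and
\be\label{damped}
\nabla_t\dot X+3\dot X+\grad U=O(e^{-t}),\qquad U(X)=|X|^2+\tfrac12|B(X)|^2 .
\ee

The critical points of $U$ are not isolated, so convergence needs an argument. We follow Haraux and Jendoubi~\cite{HJ}. Put
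\be
\zeta=|\dot X|+|\grad U|+e^{-t},\qquad
\Psi=\tfrac12|\dot X|^2+U+\kappa_1\la\grad U,\dot X\ra+\kappa_2e^{-2t}.
\ee
Then
\[
\dot\Psi\le-(3-\const\cdot\kappa_1)|\dot X|^2-\kappa_1|\grad U|^2-3\kappa_1\la\grad U,\dot X\ra+\const\cdot e^{-t}\zeta-2\kappa_2e^{-2t}.
\]
For small $\kappa_1>0$ and large $\kappa_2$ this gives $\dot\Psi\le-\kappa_3\zeta^2$ with $\kappa_3>0$. Hence $\Psi$ decreases to a limit $\Psi_\infty$ and $\int\zeta^2dt<\infty$. As $\zeta$ is uniformly continuous, $\zeta\to0$. All limit points of $X$ are therefore critical, with $U=\Psi_\infty$.

The \L ojasiewicz inequality~\cite{Loj} states that near a critical point $X_0$ of an analytic function
\be\label{Loj}
|U-U(X_0)|^{1-\theta}\le\const\cdot|\grad U|\quad\mbox{for some }0<\theta\le\tfrac12 .
\ee
Covering the compact set of limit points by finitely many such neighbourhoods, we get $(\Psi-\Psi_\infty)^{1-\theta}\le\const\cdot\zeta$ at late times. Thus $\zeta\le-\const\cdot\frac{d}{dt}(\Psi-\Psi_\infty)^\theta$, and the trajectory has finite length. We have proved the following.

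\begin{proposition}
At $\eps=0$, for any data, the solution exists for all $t\ge0$ and tends to a stationary point. In units $H_0=1$ this point has $\sigma=0$, $E=Q$, $C=c$ and
\be\label{stat}
2Q+DB=\xi B .
\ee
\end{proposition}

Equation (\ref{stat}) says that $Q$ is a critical point of $W=U-\xi C$, whose second variation is
\be\label{Hess}
W''(X)=2|X|^2+|DX|^2-\xi\la X,DX\ra+\la B,X*X\ra .
\ee
The linearized system at such a point is triangular. The perturbation $\delta\cG$ has exponent $0$, while $\delta\sigma$ and $\delta C$ contribute the exponent $-3$. When these vanish, $X=\delta Q$ and $\dot X$ are orthogonal to $B$, and
\be\label{lin}
\ddot X+3\dot X+W''_\perp X=0 .
\ee
Here $W''_\perp$ is the symmetric operator defined by (\ref{Hess}) on the orthogonal complement of $B$.

\section{Cosmology and the gauge algebra}

We now study the solutions of (\ref{stat}) with $C>0$. The known ones~\cite{FMMN} come from non-zero triples $T$ with $[T_i,T_j]=\varepsilon_{ijk}T_k$. Such a triple has $\la T_i,T_j\ra=I\delta_{ij}$, where $I$ is the index, and gives the \emph{embedded solution}
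\be\label{emb}
Q=mT,\qquad B=mQ,\qquad \xi=2(m+1/m),\qquad C=Im^3 .
\ee
It is isotropic, because rotations act on $T$ as gauge transformations. Conversely, any solution with $B$ parallel to $Q$ has this form. There are finitely many conjugacy classes of triples. For $su(n)$ they correspond to the partitions of $n$ other than $1+\dots+1$. The largest index belongs to the principal triple, for which all simple roots equal $1$ on $T_3$~\cite{Kostant}.

The spectrum at (\ref{emb}) follows from the addition of angular momenta, as for fuzzy spheres~\cite{DSV}. Decompose $\fg$ into multiplets of spin $\ell$ under $T$. The operator $T*$ is $-\vec L\cdot\vec S$, where $L_j=i\,\mathrm{ad}\,T_j$ and $\vec S$ is the unit spin acting on the spatial index. Its eigenvalues are $d=-\ell,\ 1,\ \ell+1$ for total spin $\ell+1,\ \ell,\ \ell-1$. The second case consists precisely of the gauge modes $[T_i,\Lambda]$, and the third requires $\ell\ge1$. By (\ref{Hess}) and (\ref{emb}) the eigenvalues of $W''$ are
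\be\label{spec}
\mu=(d-1)(m^2d-2).
\ee
So for $m>1$ all modes except the gauge modes have $\mu\ge\min\{2,\,2(m^2-1)\}>0$.

The embedded solutions do not exhaust (\ref{stat}). In $su(3)$ let $T^{(\alpha)}_i=-\frac i2\tau_i$, $\alpha=1,2$, occupy the upper and lower $2\times2$ blocks. Put $Q_{1,2}=\sum z_\alpha T^{(\alpha)}_{1,2}$ and $Q_3=\sum y_\alpha T^{(\alpha)}_3$. With $h_1=y_1-y_2/2$ and $h_2=y_2-y_1/2$, equation (\ref{stat}) holds if
\be
2+z_1^2-z_2^2/2+h_1^2=\xi h_1,\qquad 2y_1=z_1^2(\xi-2h_1),\qquad\mbox{and}\quad(1\leftrightarrow2).
\ee
For $\sqrt{2/3}-1/2<p<1/3$ these equations are solved by
\begin{gather}
h_{1,2}=pv\pm\eta,\qquad 3z_{1,2}^2=v^2-2\pm2v\eta,\qquad \xi=(1+2p)v,\nonumber\\
v^2=\frac{14-36p}{12p^2+12p-5},\qquad 4\eta^2=v^2-2-12p .\label{su3}
\end{gather}
The solution is real, since $v^2>6$ and $9z_1^2z_2^2=4+(12p-2)v^2>0$. At the lower end of the interval $v\to\infty$, and then both $C=\frac23v\,[p(v^2-2)+2\eta^2]$ and $|Q_3|^2-|Q_1|^2=(4p^2-\frac13)v^2+\frac23-4p$ tend to infinity. So anisotropic stationary fields exist for all large $c$, and isotropy can only follow from stability.

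Let $Q$ now be any solution of (\ref{stat}) with $C>0$. Since $DQ=2B$ and $DB=\xi B-2Q$, the span $\Pi$ of $Q$ and $B$ is invariant under $D$, and
\be\label{quad}
D^2-\xi D+4=0\quad\mbox{on }\Pi .
\ee
Every $X\in\Pi$ has $[Q_i,X_i]=0$ by (\ref{ids}). We use a Bochner identity for such vectors. Testing the second variation on vectors built from the field strength is an idea of Bourguignon and Lawson~\cite{BL}. Stern~\cite{Stern} combined it with the Bochner formula in three dimensions, and the matrix form of that formula appears in~\cite{Phan}. Invariance of the inner product and the Jacobi identity give
\be
\la[Q_j,X_k],[Q_k,X_j]\ra=\big|[Q_j,X_j]\big|^2-\la B,X*X\ra .
\ee
Let $S_X$ be the symmetric part of the tensor $[Q_j,X_k]$. The antisymmetric part has squared norm $\frac12|DX|^2$, so the left-hand side equals $|S_X|^2-\frac12|DX|^2$. Hence
\be\label{Boch}
\la B,X*X\ra=\tfrac12|DX|^2-|S_X|^2,\qquad X\in\Pi .
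\ee
Together with (\ref{Hess}) and (\ref{quad}) this yields
\be\label{HessPi}
W''(X)=\tfrac12|DX|^2-2|X|^2-|S_X|^2,\qquad X\in\Pi .
\ee

The constraint allows only one direction in $\Pi$. Define
\be\label{rs}
r=\frac{|Q|^2}{3C},\qquad s=\frac{|B|^2}{3C},\qquad Y=Q-\frac{B}{s} .
\ee
Then $\la Y,B\ra=0$, and $Y$ vanishes only for embedded solutions. Pairing (\ref{stat}) with $Q$ gives $\xi=2(r+s)$, so $DY=\frac2s(Q-rB)$. Using $\la Q,B\ra=3C$ one finds
\be\label{normY}
|Y|^2=\frac{3C(rs-1)}{s},\qquad |DY|^2=\frac{12\,Cr(rs-1)}{s^2}=\frac{4r}{s}|Y|^2 .
\ee
Since $E=Q$, we arrive at the main identity:
\be\label{key}
W''(Y)=-2\left(1-\frac{|E|^2}{|B|^2}\right)|Y|^2-|S_Y|^2 .
\ee
Thus a stationary field with $|B|>|E|$ is either embedded or unstable, whatever the group.

The condition $|B|>|E|$ cannot be dropped. In $su(2)\oplus su(2)$, with factors of indices $I_1<I_2$, take $Q=qT^{(1)}+q^{-1}T^{(2)}$ with $1<q^6<I_2/I_1$. This solves (\ref{stat}) and is not embedded. It has $S_Y=0$ and $|B|<|E|$, so $W''(Y)>0$. The modes orthogonal to $\Pi$ have $d=\pm1$ in (\ref{spec}). So this solution is a constrained local minimum, strict up to gauge transformations.

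We next show that a stable solution with $|B|\le|E|$ cannot have large $C$. Assume $s\le r$. The first of two estimates uses only the field equation.

Choose a Cartan subalgebra containing $Q_3$. Its orthogonal complement is a sum of planes labelled by the positive roots $\beta$. On such a plane a Cartan element $h$ acts as $\beta(h)$ times a rotation by $\pi/2$. Choose the simple roots $\alpha$ so that $h_\alpha=\alpha(Q_3)\ge0$, and let $\omega_\alpha$ be the dual basis. Then $Q_3=\sum h_\alpha\omega_\alpha$, all $\la\omega_\alpha,\omega_{\alpha'}\ra\ge0$, and $|\sum\omega_\alpha|^2=I_{\max}$. Put
\[
y_\alpha=\la\omega_\alpha,Q_3\ra\ge0,\qquad b_\alpha=\la\omega_\alpha,B_3\ra=\la[\omega_\alpha,Q_1],Q_2\ra .
\]
A positive root with $\beta(\omega_\alpha)\ne0$ contains $\alpha$, so $\beta(Q_3)\ge h_\alpha$. Since $(DB)_3=-[Q_j,[Q_j,Q_3]]$, we get
\be
\la\omega_\alpha,(DB)_3\ra=\sum_{\beta>0}\beta(\omega_\alpha)\,\beta(Q_3)\left(|Q_1^\beta|^2+|Q_2^\beta|^2\right)\ge2h_\alpha|b_\alpha| ,
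\ee
where $Q_j^\beta$ is the projection on the plane $\beta$. Pairing the third component of (\ref{stat}) with $\omega_\alpha$ therefore shows that $b_\alpha\ge0$ and
\be\label{gap}
y_\alpha\le(r+s-h_\alpha)\,b_\alpha .
\ee
Repeat this construction for $Q_1$ and $Q_2$, and let $\sum$ run over the simple roots and the three axes. Then
\[
\sum hy=|Q|^2=3Cr,\qquad \sum hb=3C,\qquad \sum y\le\sqrt{3I_{\max}}\,|Q| .
\]
Let $\bar h$ be the mean of $h$ with the weights $hb/(3C)$. Multiplying (\ref{gap}) by $h$ and summing gives $\bar h\le s$. Multiplying instead by $h^2$, and using concavity and $\bar h\le s\le(r+s)/2$, gives
\[
\sum h^2y\le3C\,\bar h(r+s-\bar h)\le3Crs=s|Q|^2 .
\]
The Cauchy--Schwarz inequality $(\sum hy)^2\le\sum y\,\sum h^2y$ now yields $|Q|^2\le3I_{\max}s^2$, that is,
\be\label{est1}
C\le I_{\max}\,s^2/r\le I_{\max}\,s .
\ee
If $s\le1$, this already gives $C\le I_{\max}$.

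The second estimate treats $s>1$ and uses stability. In this case $\xi>4$. Whenever $\xi>4$, we can write $\xi=2(q+1/q)$ with $q>1$ and use (\ref{quad}) to split $Q$ into orthogonal eigenvectors:
\be\label{split}
Q=Q_++Q_-,\qquad DQ_\pm=2q^{\pm1}Q_\pm,\qquad B=qQ_++Q_-/q .
\ee
Put $\Delta=q-1/q$ and $x=q|Q_+|^2/(3C)$, so that $1-x=|Q_-|^2/(3Cq)$. Then
\be
s=xq+\frac{1-x}{q},\qquad r-s=(1-2x)\Delta,\qquad rs-1=x(1-x)\Delta^2 .
\ee
In particular $0<x\le1/2$. Since $S_Q=0$ and $B=Q/q+\Delta Q_+$, we have $S_Y=-(\Delta/s)S_{Q_+}$. Identity (\ref{Boch}) for $X=Q_+$ reads $2|Q_+|^2+6\Delta\,C(Q_+)=2q^2|Q_+|^2-|S_{Q_+}|^2$, or $|S_{Q_+}|^2=6\Delta\,[xC-C(Q_+)]$. Substituting this and (\ref{normY}) into (\ref{key}), we obtain
\be\label{key2}
W''(Y)=\frac{6\Delta^3}{s^2}\left[C(Q_+)-x^2(3-2x)\,C\right].
\ee
At the maximum of $C(X)$ on a sphere $|X|=\const$ the gradient is parallel to $X$, so $X$ is a multiple of an $su(2)$ triple. Hence $C(X)\le I_{\min}^{-1/2}(|X|^2/3)^{3/2}$ for all $X$, and $C(Q_+)\le I_{\min}^{-1/2}(xC/q)^{3/2}$. As $3-2x\ge2$, the condition $W''(Y)\ge0$ implies
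\be\label{est2}
4xq^3\le C/I_{\min}.
\ee
On the other hand $s-1=(q-1)\,[x-(1-x)/q]$ is positive, so $(1-x)/q<x$ and $s<2xq$. Therefore $s^3<8x^3q^3\le2xq^3\le C/(2I_{\min})$. With (\ref{est1}) this gives $C^2\le I_{\max}^3/(2I_{\min})$. In both cases $C$ is bounded by the constant in (\ref{cstar}).

\begin{proposition}
Let $Q$ solve (\ref{stat}) with $C>0$, and let $W''(Y)\ge0$. If $|B|>|Q|$, then $Q$ is an embedded solution with $m>1$. If $|B|\le|Q|$, then $C\le c_*$.
\end{proposition}

\section{Cosmology and the initial data}

A gradient-like flow avoids its saddles for almost all initial points, even if the saddles are not isolated (see e.g.~\cite{PP}). This fact cannot be applied directly here. The Gauss law confines the data to a set which is itself of measure zero, and which is singular at every stationary point with unbroken gauge symmetry. The special form of $Y$ removes the difficulty.

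Let $\Sigma$ be the set of data for which no non-zero element of $\fg$ commutes with all $Q_i$ and $E_i$. This is exactly the condition for the map $(Q,E)\mapsto[Q_i,E_i]$ to have full rank, so $\Sigma$ is a smooth manifold. The flow commutes with gauge transformations and hence preserves $\Sigma$. A generic pair of elements generates $\fg$, so $\Sigma$ contains all data with generic $Q$. ``Almost all'' will refer to the Lebesgue measure on $\Sigma$.

Put $\eps=0$ and take a stationary point with $W''(Y)<0$. Write $Y=a_1Q+a_2B$ at this point. Keeping the numbers $a_1,a_2$ fixed, define a vector field on the whole phase space by
\be\label{kick}
\delta Q=0,\qquad \delta E=a_1Q+a_2B,\qquad \delta\sigma=0 .
\ee
It preserves the Gauss law by (\ref{ids}), so it is tangent to $\Sigma$. At the stationary point it gives the initial values $X=0$, $\dot X=Y$ for (\ref{lin}). Since $W''(Y)<0$, the vector $Y$ has a component along a negative mode, and this solution grows exponentially. So (\ref{kick}) does not lie in the centre-stable subspace.

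By the centre-stable manifold theorem~\cite{Shub}, the stationary point has a neighbourhood in which all points whose forward orbits stay there lie on one $C^1$ manifold tangent to that subspace. After shrinking the neighbourhood, we can include this manifold in a $C^1$ hypersurface which is everywhere transverse to (\ref{kick}). The hypersurface is then transverse to $\Sigma$ and meets it in a null set.

Countably many such neighbourhoods cover all stationary points with $W''(Y)<0$. A solution converging to one of these points lies in one of the null sets at some integer time. The flow maps are local diffeomorphisms of $\Sigma$, so the data of all such solutions form a null set. By Propositions 1 and 2, almost every solution therefore tends either to an embedded solution with $m>1$, or to a state with $|B|\le|E|$ and $c\le c_*$.

The second kind of state is unstable at short wavelengths. The Einstein equations contain only first derivatives of $A$, and the gauge equations only first derivatives of the metric, so their principal parts decouple. For $\delta A\propto e^{i(\vec k\cdot\vec x-\omega t)}$ in the temporal gauge, the principal part of the gauge equations following from (\ref{L}) is
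\be
\eps\left[(\omega^2-k^2)\,\delta A_\perp+\omega^2\delta A_\parallel\right]+u''\la w,\delta A\ra\,w=0,\qquad w=\omega B+\vec k\times E ,
\ee
where the components are taken relative to $\vec k$. It is solved by $\delta A=w_\perp/(\omega^2-k^2)+w_\parallel/\omega^2$ if $\eps+u''\la w,\delta A\ra=0$. Since the Poynting vector vanishes, this condition is
\be\label{cs}
\frac{\omega^2}{k^2}=\frac{|B_\parallel|^2-|E_\perp|^2+\eps/u''}{|B|^2+\eps/u''} .
\ee
As $\eps\to0$, the mean of (\ref{cs}) over three orthogonal directions tends to $(|B|^2-2|E|^2)/(3|B|^2)$. For an embedded solution this is $(m^2-2)/(3m^2)$, which reproduces the instability of $SU(2)$ gauge-flation at $m^2<2$~\cite{NDP}. For any state with $|B|\le|E|$ it is at most $-1/3$.

We now turn to $\eps>0$, restore the units, and use $N=\ln a$ as time, starting from $N=0$. Fix data with $\cG=\cG_0$ whose limit at $\eps=0$ is an embedded solution of index $I$ with $m>1$. Define
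\be\label{m}
m(\cG)=\left(\frac{\cG}{3IH_0^4}\right)^{1/3}=\left(\frac{3\cG}{IV^2}\right)^{1/3}.
\ee
The amplitude $mH_0=[\cG/(3IH_0)]^{1/3}$ extends the one in~\cite{Davydov}. Choose any $\cG_1<\cG_0$ in $J$ such that $m>1$ on $[\cG_1,\cG_0]$. If $u$ is a power of $\cG$ greater than one, then $m$ grows as $\cG$ decreases, and every $\cG_1>0$ is allowed.

Let $\cM$ be the manifold of stationary points $Q=mH_0T$, $E=H_0Q$, $\sigma=0$. Here $T$ runs over its conjugacy class and $\cG$ over a slightly larger interval. Let $\cI\supset\cM$ be the manifold of exactly isotropic states, in which $\sigma=0$ and $Q,E$ are positive multiples of the same $T$. The vector field (\ref{YM})--(\ref{xi}) is tangent to $\cI$ for every $\eps$.

By (\ref{lin}) and (\ref{spec}), the zero exponent of the $\eps=0$ system on $\cM$ has multiplicity $\dim\cM$. The other exponents are $-3$ and the roots of $\gamma^2+3\gamma+\mu=0$ with $\mu>0$. Their real parts lie below $-\nu$ for some $\nu>0$. If $m^2>2$ on $[\cG_1,\cG_0]$, then $\mu\ge2$ and any $\nu<1$ can be used.

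Let $\mathcal A$ be the linearization induced on the normal spaces of $\cM$. The formula $\|\chi\|^2=\int_0^\infty e^{2\nu\tau}|e^{\tau\mathcal A}\chi|^2d\tau$ defines a norm which depends smoothly on the base point. In a tube of radius $\delta$ around $\cM$ the base point moves with speed $O(\delta+\eps)$. The normal displacement obeys $d\chi/dN=\mathcal A\chi+O(\delta+\eps)|\chi|+O(\eps)$, so
\be\label{tube}
\frac{d}{dN}\|\chi\|^2\le-2\nu\|\chi\|^2-|\chi|^2+O(\delta+\eps)|\chi|^2+O(\eps)|\chi| .
\ee
For small $\delta$ and $\eps$ the second term dominates the third. By continuous dependence on $\eps$, our solution is deep inside the tube at some fixed time. By (\ref{tube}) it stays inside as long as $\cG$ is in the interval, at a distance $O(\eps+e^{-\nu N})$ from $\cM$. At $\eps=0$ the same estimate shows that $\cM$ attracts a neighbourhood. This neighbourhood meets $\Sigma$, because $E=H_0Q$ satisfies the Gauss law for any $Q$.

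The normal spaces of $\cI$ along $\cM$ are quotients of those of $\cM$, so their exponents obey the same bound. We can thus repeat the construction for $\cI$, extending the norm smoothly away from $\cM$. Since the flow is tangent to $\cI$, the last term of (\ref{tube}) is now absent, and the distance from $\cI$ is $O(e^{-\nu N})$.

Finally, (\ref{YM}) and (\ref{emb}) give
\be
\frac{d\cG}{dN}=-\frac{\eps\,\xi}{Hu''}=-\frac{2\eps}{u''}\left(m+\frac1m\right)\left[1+O(\eps+e^{-\nu N})\right].
\ee
So $\cG$ reaches $\cG_1$ after $O(1/\eps)$ e-folds, and over this time the error term integrates to $O(1)$. Equations (\ref{YM}) and (\ref{Ein}) also imply $\dot H=-\frac12\tr\sigma^2-\frac\eps3(|E|^2+|B|^2)$. Collecting these facts, we obtain the main result.

\begin{theorem}
Consider the theory (\ref{L}) in Bianchi I, for any compact semisimple $\fg$ and any smooth $u$ with $u''>0$ and $V>0$.

(a) At $\eps=0$, for almost all data with $c>c_*$, the solution tends to de Sitter space with an embedded field of amplitude (\ref{m}), and $m>1$. Every conjugacy class of embeddings with $m>1$ attracts a non-empty open set of data.

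(b) At $\eps=0$, for almost all data with $c\le c_*$, the limit is either of the same kind or has $|B|\le|E|$. In the second case the limiting squared sound speed is at most $-1/3$ in some direction.

(c) Fix data whose limit at $\eps=0$ is embedded, and let $m>1$ on $[\cG_1,\cG_0]\subset J$. For all sufficiently small $\eps>0$ the solution exists until $\cG=\cG_1$. Up to that time its distance from the exactly isotropic states is $O(e^{-\nu N})$, uniformly in $\eps$. The slow-roll parameter and the total number of e-folds are
\be
-\frac{\dot H}{H^2}=\eps IH^2m^2(1+m^2)+O(\eps^2+e^{-\nu N}),\qquad
N_{\rm tot}=\frac1{2\eps}\int_{\cG_1}^{\cG_0}\frac{m\,u''}{1+m^2}\,d\cG+O(1).
\ee
\end{theorem}

The bound on $\eps$ in (c) is locally uniform in the data. So for any probability density on the data with $c>c_*$, the probability of isotropic slow-roll inflation tends to one as $\eps\to0$. For $SU(2)$, $SU(3)$ and $SU(4)$ one has $c_*=1$, $4\sqrt2$ and $10\sqrt5$. These values lie below $2\sqrt2\,I_{\max}$, which the principal embedding needs in any case to avoid the gradient instability.

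\section{Cosmology and the axion}

A non-linear dependence on $\cG$ arises when an axion is integrated out~\cite{equiv}. Keeping the axion, we write
\be\label{Lax}
L=\frac\eps2\cF+\varphi\,\cG-V(\varphi)-\frac{f^2}{2\eps}(\partial\varphi)^2,\qquad V>0,\quad V'>0 .
\ee
For $f=0$ and $V''>0$ this is (\ref{L}), with $u$ the Legendre transform of $V$. For $f>0$ it is the model of~\cite{AW,FMMN,MFK} with a general group and potential. The equations for $Q$, $E$ and $\sigma$ keep their form, and the Friedmann equation gains the term $\eps f^2\xi^2/2$. Equation (\ref{xi}) is replaced by
\be
\dot\varphi=-\eps\xi,\qquad f^2(\dot\xi+3H\xi)=V'-\cG .
\ee
The data now include $\varphi$ and $\xi$, and no sign conditions on $C$ or $\cG$ are needed.

At $\eps=0$ the axion is frozen. Put $H_0^2=V/3$ and $c=V'/(3H_0^4)$, and again take units $H_0=1$. By (\ref{Cdot}) the quantity $P=C+f^2\xi$ obeys $\dot P+3HP=3c$, so $P=c+O(e^{-3t})$. Equation (\ref{second}) becomes
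\be
\ddot Q+3\dot Q+\nabla W_f=O(e^{-3t})\left(|Q|+|\dot Q|+|B|\right),\qquad W_f=U+\frac{(C-c)^2}{2f^2}.
\ee
The energy estimate and the \L ojasiewicz argument of Section II apply with $W_f$ in place of $U$. Thus every solution tends to a solution of (\ref{stat}) with $C+f^2\xi=c$. If $Q\ne0$, then $3\xi C=2|Q|^2+2|B|^2>0$, so both $C$ and $\xi$ are positive.

At fixed $P$, $\sigma$ and $\varphi$ the linearization is (\ref{lin}) on the whole space of triples, with the quadratic form
\be
W_f''(X)=W''(X)+f^{-2}\la B,X\ra^2 .
\ee
The field (\ref{kick}) leaves $P$, $\sigma$ and $\varphi$ unchanged for any $a_1,a_2$. By the argument of Section IV, almost every limit therefore has $W_f''\ge0$ on all of $\Pi$.

In particular $W''(Y)\ge0$. By Proposition 2, a non-zero limit is then embedded with $m>1$, or has $|B|\le|Q|$ and $C\le c_*$. In the second case suppose that $\xi>4$. Then $Q_-\ne0$ in (\ref{split}), since otherwise $|B|=q|Q|$. This vector is the one used by Phan~\cite{Phan}. We have $\la B,Q_-\ra=|Q_-|^2/q\le3C$, and (\ref{HessPi}) gives
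\be\label{Qm}
W''(Q_-)\le-2\Delta\,\la B,Q_-\ra<0 .
\ee
So $W_f''(Q_-)\ge0$ requires $2\Delta f^2\le3C$. Since $\xi\le2\Delta+4$, we get $c=C+f^2\xi\le4(c_*+f^2)$. The same bound is immediate if $\xi\le4$.

For larger $c$ only $Q=0$ and the embedded solutions with $m>1$ remain. By (\ref{Hess}) and (\ref{spec}) these are minima of $W_f$, non-degenerate up to gauge transformations. The tube estimate (\ref{tube}) then applies with $\varphi$ and $P$ in place of $\cG$ and $C$. For the limit $Q=0$ one takes $\cI=\{Q=E=\sigma=0\}$.

It remains to treat the setting of~\cite{FMMN}, where the metric is de Sitter and $\xi>0$ is a prescribed constant.\footnote{Our $\xi/H$ is twice the parameter $\xi$ of~\cite{FMMN}.} The equation is then $\ddot Q+3\dot Q+\nabla W=0$, and we must check that the motion is bounded. The function $C$ vanishes wherever its gradient $B$ does. Applying (\ref{Loj}) to it gives $|C|\le\const\cdot|B|^{1+\kappa}$ on the unit sphere, for some $0<\kappa\le1/2$. By homogeneity
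\be
|C|\le\const\cdot|B|^{1+\kappa}|Q|^{1-2\kappa}\le\const\cdot U^{1-\kappa/2}.
\ee
Hence $W=U-\xi C$ tends to infinity with $|Q|$, and every solution is bounded and converges. As $D$ is symmetric, (\ref{quad}) allows only $Q=0$ for $\xi<4$, and only $Q=0$ or $Q=T$ for $\xi=4$. For $\xi>4$, inequality (\ref{Qm}) and the argument of Section IV show that almost every limit has $Q_-=0$.

\begin{theorem}
Let $\fg$ be compact semisimple.

(a) In the theory (\ref{Lax}) with $f>0$, every Bianchi I solution converges at $\eps=0$. If $c>4(c_*+f^2/H_0^2)$, then for almost all data the limit is $Q=0$ or $Q=mH_0T$, where $m>1$ and
\[
Im^3+\frac{2f^2}{H_0^2}\left(m+\frac1m\right)=c .
\]
For such data and small $\eps>0$, the distance from the isotropic states decays exponentially in $N$. This holds while $\varphi$ crosses any fixed compact interval on which $V>0$, $V'>0$ and, in the embedded case, $m>1$.

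(b) In de Sitter space at any constant $\xi>0$, every solution converges. For almost all data the limit is $Q=0$ or $Q=mHT$, where $m$ is the larger root of $m+1/m=\xi/(2H)$.
\end{theorem}

Part (b) proves the completeness observed in~\cite{FMMN} for $SU(3)$ and $SU(4)$, and extends it to all compact semisimple groups.

\section{Outlook}

In the slow-roll regime and above the bound (\ref{cstar}), both the isotropic configuration and the reduction of the gauge algebra to $su(2)$ follow from the dynamics. The reason is the identity (\ref{key}). In a magnetically dominated state, the part of the potential that is not parallel to the magnetic field is always a direction of instability.

Several questions remain. The constant $c_*$ is probably not optimal for large groups, and we do not know whether stable states with anisotropic stress occur below it. At fixed $\eps>0$ our results cover a set of data whose probability tends to one as $\eps\to0$, which is weaker than almost all data. Apart from (\ref{cs}), we have not treated inhomogeneous fields. The simplest $SU(2)$ models are excluded by their perturbation spectra~\cite{NDP,AMW}, so it would be useful to extend the argument to their modifications, for example those with a Higgs mass for the gauge field.

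\end{document}
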